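\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{table}{section}

\title{{\sc The Worst Case of Order Selection\\ With Several Units}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler inspects independent nonnegative random variables in an order of his choice and may keep $k$ of them, while a prophet keeps the $k$ largest. For $k=1$ the best guaranteed ratio of their expected rewards has recently been shown to be the Hill--Kertz constant $\beta\approx0.7454$. For $k\ge3$ the ratio is known to exceed $0.775$. For $k=2$ the best published bound we know of is $0.7427$, which leaves open whether a second unit can make the problem harder. We show that it cannot, by proving the bound $0.76$. Hence $\beta$ is the exact worst-case ratio over all numbers of units, and it is attained only at $k=1$. It is also the exact ratio of layered posted prices in position auctions. The proof resamples, for each variable, the price set by its competitors, and compares the pooled count of those competitors with a Poisson count. It gives an explicit criterion, valid for every $k$, which strictly improves the correlation-gap bound. The exact ratio for a fixed $k\ge2$ is not determined.

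\medskip
\noindent{\em Some key words:} {\sc Order Selection; Poisson Comparison; Position Auction; Posted Prices; Prophet Inequality; Resampling.}
\end{abstract}

\section{{\sc INTRODUCTION}}

Prophet inequalities measure the cost of having to accept or reject each observation as soon as it is seen. The version in which the gambler chooses the order of inspection goes back to Hill (1983). It is equivalent to selling by sequential posted prices; see Chawla {\em et al.} (2010) and Correa {\em et al.} (2019). For identically distributed variables and one unit, the optimal ratio is the constant $\beta=0.7454\ldots$ defined by
\[
\int_0^1\frac{dy}{y(1-\log y)+\beta^{-1}-1}=1;
\]
see Hill \& Kertz (1982), Kertz (1986) and Correa {\em et al.} (2021).

\medskip

For one unit and non-identical distributions, Peng \& Tang (2022) obtained $0.7251$ by designing random arrival times, and Bubna \& Chiplunkar (2023) obtained $0.7258$. Peng \& Tang (2026) passed $0.745$, and the sharp value $\beta$ is proved in arXiv:2612.23684 and arXiv:2612.26700.

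\medskip

Less is known for $k$ units. Chakraborty {\em et al.} (2010) and Yan (2011) proved the correlation-gap bound
\begin{equation}\label{eq:yan}
\gamma_k=1-\frac{k^ke^{-k}}{k!},
\end{equation}
which increases with $k$ and gives $\gamma_2=0.7293\ldots$ and $\gamma_3=0.7759\ldots$. Beyhaghi {\em et al.} (2021) combined a uniform price with prices that imitate the optimal auction. They obtained $0.7427$ for two units, improvements for other small $k$, and $0.6543$ for position auctions. Since $0.7427<\beta<\gamma_3$, two units is the one case in which these results allow a ratio below that of a single unit. It is therefore also the remaining obstacle to a sharp bound for position auctions, whose revenue is a weighted sum of $k$-unit revenues.

\medskip

We close this gap. Our procedure uses two existing ideas: resampled prices, as in Beyhaghi {\em et al.} (2021), and independent arrival times along a common decreasing threshold, as in Peng \& Tang (2022). The new part is the analysis for $k\ge2$. An exact identity relates the gambler's sales to the prophet's, and two Poisson comparisons then eliminate all distributions except that of the variable under consideration. This variable gains in one of two ways. If it seldom exceeds the threshold, then the sales made before its arrival are fewer than the correlation-gap argument allows. If it often exceeds the threshold, then part of those sales are its own, and they do not block it.

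\medskip

Section~\ref{sec:method} describes the model and the procedure. Section~\ref{sec:valid} states the guarantees and their consequences for pricing. Section~\ref{sec:num} evaluates the criterion for two units, and Section~\ref{sec:conc} lists what remains open. The other proofs are in the Appendix.

\section{{\sc Resampled-Price Methodology}}\label{sec:method}

\subsection{\sc Model and Assumptions}

Let $X_1,\ldots,X_n$ be independent, nonnegative and integrable, with known distribution functions $F_1,\ldots,F_n$. Let $\OPT_k$ be the expected sum of the $k$ largest. The gambler fixes an order, observes the variables one at a time, and irrevocably accepts at most $k$ of them. Let $V_k$ be his largest expected reward over all orders and all online rules, and put
\[
\Gamma_k=\inf V_k/\OPT_k,
\]
the infimum being over all $n$ and all distributions with $\OPT_k>0$. We use the following result, quoted from arXiv:2612.23684 and arXiv:2612.26700:
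\begin{equation}\label{eq:one}
\Gamma_1=\beta.
\end{equation}
It enters only Corollaries~\ref{cor:inf} and~\ref{cor:price}.

\medskip

The case $n\le k$ is trivial, so let $n\ge k+1$. The procedure is described under the following assumption, which is removed in the Appendix.

\medskip
\noindent{\bf Assumption A.} Each $F_i$ is continuous and strictly increasing on $[0,\infty)$, with $F_i(0)=0$.
\medskip

Let $\theta_i$ be the $k$-th largest of the variables other than $X_i$, and put
\[
p_i(x)=\PP(X_i>x),\qquad z_i(x)=\PP(\theta_i\le x).
\]
The prophet keeps $X_i$ exactly when $X_i>\theta_i$. Therefore
\begin{equation}\label{eq:opt}
\OPT_k=\sum_{i=1}^n\EE[X_i\,z_i(X_i)].
\end{equation}
Under Assumption A, $z_i$ is a continuous increasing bijection of $(0,\infty)$ onto $(0,1)$.

\subsection{\sc The Procedure}\label{sec:proc}

Fix a target ratio $\rho\in(0,1)$. The value $x$ serves as a clock, running from $\infty$ down to $0$.

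\medskip
\noindent{\bf Step 1:} Find functions $a_1,\ldots,a_n$ such that
\begin{equation}\label{eq:sys}
a_i(x)=\rho\int_x^\infty\frac{p_i(u)}{S_i(u)}\,dz_i(u),\qquad
S_i(x)=\PP\Big(\sum_{j\ne i}\xi_j(x)\le k-1\Big),
\end{equation}
where, for each $x$, the $\xi_j(x)$ are independent Bernoulli variables with means $a_j(x)$.

\medskip
\noindent{\bf Step 2:} Form the measures $h_i(dx)=\rho\,dz_i(x)/S_i(x)$ on $(0,\infty)$.

\medskip
\noindent{\bf Step 3:} Independently for each $i$, and independently of the data, draw a threshold $\tau_i$ from $h_i$. With the remaining probability $1-h_i(0,\infty)$, mark variable $i$ as skipped.

\medskip
\noindent{\bf Step 4:} Inspect the variables that are not skipped in decreasing order of $\tau_i$. Accept $X_i$ if $X_i>\tau_i$ and fewer than $k$ variables have been accepted.

\medskip

We call the procedure {\em well defined} if (\ref{eq:sys}) has a solution with $h_i(0,\infty)\le1$ for every $i$. Suppose that it is. Then $a_j(x)=\PP(X_j>\tau_j>x)$, so $S_i(x)$ is the probability that a unit is left when variable $i$ arrives with $\tau_i=x$. The thresholds have no atoms, so there are no ties, and
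\begin{equation}\label{eq:alloc}
\PP(X_i\text{ is accepted}\mid X_i=v)=\int_0^vS_i(x)\,h_i(dx)=\rho\,z_i(v).
\end{equation}
By (\ref{eq:opt}), the expected reward is exactly $\rho\,\OPT_k$. Thus the only question is for which $\rho$ the procedure is well defined.

\begin{remark}{\rm
The threshold $\tau_i$ is a resample of $\theta_i$, reweighted by $\rho/S_i$ to compensate for the chance that the units have run out. Neither the order nor the thresholds depend on the observations. Some realization of them earns at least the average, so under Assumption A a deterministic order with fixed thresholds suffices.}
\end{remark}

\section{{\sc Validity of the Procedure}}\label{sec:valid}

\subsection{A criterion for every number of units}

Let $Y_t$ be a Poisson variable with mean $t$, and put
\[
G(t)=\PP(Y_t\le k-1),\qquad B(t)=\EE\min(Y_t,k).
\]
Then $B'=G$, and $B$ increases from $0$ to $k$. For $0\le b<k$ and $0<z\le1$, define
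\[
\sigma(b)=G(B^{-1}(b)),\qquad \Psi(b)=1/\sigma(b),\qquad
\pi(z)=\PP(Y_{G^{-1}(z)}\ge k+1).
\]
Note that $\pi(z)<1-z$ for $z<1$. Finally, let $s(z)=\sigma(k\rho(1-z))$ and
\begin{equation}\label{eq:J}
J(y)=\int_0^y\Psi\big(k\rho(1-z)-\rho\,s(z)(y-z)\big)\,dz+\int_y^1\Psi\big(k\rho\,\pi(z)\big)\,dz,\qquad 0\le y\le1.
\end{equation}
The function $J$ depends only on $k$ and $\rho$.

\begin{theorem}\label{th:crit}
Let $k\ge1$ and $\rho\in(0,1)$ satisfy
\begin{equation}\label{eq:crit}
\rho\max_{0\le y\le1}J(y)\le1.
\end{equation}
Then the procedure of Section~\ref{sec:proc} is well defined for all $n\ge k+1$ and all distributions satisfying Assumption A. Moreover, $\Gamma_k\ge\rho$.
\end{theorem}

\begin{theorem}\label{th:num}
(i) For every $k\ge1$, condition (\ref{eq:crit}) holds for some $\rho>\gamma_k$.

(ii) For $k=2$, condition (\ref{eq:crit}) holds with $\rho=0.76$.
\end{theorem}

Since $\gamma_k\ge\gamma_3>0.76$ for $k\ge3$, these theorems and (\ref{eq:one}) give our main conclusion.

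\begin{corollary}\label{cor:inf}
$\Gamma_k\ge0.76$ for every $k\ge2$. Consequently $\inf_{k\ge1}\Gamma_k=\beta$, and the infimum is attained only at $k=1$.
\end{corollary}

\subsection{Multi-unit and position auctions}

Consider unit-demand buyers with independent values $v_i$. Assume that the values have finite means and are regular, that is, they have densities and nondecreasing virtual values $\varphi_i$.

\medskip

A position auction has slots with click rates $\alpha_1\ge\cdots\ge\alpha_n\ge\alpha_{n+1}=0$. Following the layer decomposition used by Beyhaghi {\em et al.} (2021), we call a mechanism a {\em layered posted-price mechanism} if, for each $k$, it sells $k$ lots of $\alpha_k-\alpha_{k+1}$ clicks by sequential posted prices. The order of the buyers may differ between layers.

\begin{corollary}\label{cor:price}
(i) With $k\ge2$ identical units, sequential posted prices earn at least $0.76$ times the optimal revenue.

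(ii) In every position auction, some layered posted-price mechanism earns at least
\[
\beta(\alpha_1-\alpha_2)R_1+0.76\sum_{k=2}^n(\alpha_k-\alpha_{k+1})R_k,
\]
where $R_k$ is the optimal revenue with $k$ identical units. This is at least $\beta$ times the optimal revenue of the position auction.
\end{corollary}

\begin{remark}{\rm
The constant $\beta$ in part (ii) cannot be improved. A position auction with one slot is a single-unit auction, and there the bound is sharp already for identically distributed buyers; see Correa {\em et al.} (2019, 2021).}
\end{remark}

\section{{\sc Numerical Results}}\label{sec:num}

This section proves Theorem~\ref{th:num}(ii). Each quadrature and each interpolation below is an upper bound, by convexity. Let $k=2$ and $\rho=0.76$. We must show that $J\le1/0.76=1.3157\ldots$ on $[0,1]$.

\subsection{\sc The Tabulated Function}

Here $G(t)=e^{-t}(1+t)$ and $B(t)=2-e^{-t}(2+t)$. Put $\psi(u)=\Psi(1.52u)$, so that $s(z)=1/\psi(1-z)$. Table~\ref{tab:psi} gives the root $t$ of $B(t)=1.52u$, to three decimals, and the value $\psi(u)=1/G(t)$ at the exact root, rounded up. Also $\psi(0)=1$.

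\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline\hline
$u$&0.05&0.10&0.15&0.20&0.25&0.30&0.35&0.40&0.45&0.50\\
$t$&0.076&0.153&0.230&0.308&0.388&0.470&0.554&0.640&0.730&0.823\\
$\psi$&1.003&1.011&1.024&1.041&1.063&1.089&1.120&1.157&1.200&1.249\\
\hline
$u$&0.55&0.60&0.65&0.70&0.75&0.80&0.85&0.90&0.95&1.00\\
$t$&0.920&1.021&1.129&1.242&1.364&1.495&1.636&1.792&1.964&2.159\\
$\psi$&1.307&1.374&1.453&1.545&1.655&1.787&1.949&2.150&2.406&2.743\\
\hline\hline
\end{tabular}
\caption{Upper bounds for $\psi$.}\label{tab:psi}
\end{table}

By Lemma~\ref{le:shape}, $\psi$ is increasing and convex. Hence linear interpolation in the table bounds $\psi$ from above, and the reciprocals of its entries bound $s$ from below. Write
\[
J(y)=\int_0^yf_y(z)\,dz+I(y),\qquad
f_y(z)=\psi\Big(1-z-\tfrac12s(z)(y-z)\Big),\qquad I(y)=\int_y^1\psi(\pi(z))\,dz.
\]
On $[0,y]$ the function $s(z)(y-z)$ is concave, because $s$ is positive, increasing and concave. So $f_y$ is convex there. The function $\psi\circ\pi$ is also convex, by Lemma~\ref{le:shape}. The trapezoidal rule therefore bounds both integrals from above.

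Table~\ref{tab:f} lists the resulting upper bounds. It uses $\pi(z)=1-z-t^2e^{-t}/2$, where $G(t)=z$. The row for $I$ is the trapezoidal sum with step $0.1$, using $\psi(\pi(1))=1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline\hline
$z$&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9\\
\hline
$f_{0.2}$&2.498&2.057&1.787&&&&&&&\\
$f_{0.3}$&2.383&1.964&1.714&1.545&&&&&&\\
$f_{0.4}$&2.289&1.885&1.642&1.486&1.374&&&&&\\
$f_{0.5}$&2.196&1.810&1.581&1.430&1.326&1.249&&&&\\
$f_{0.6}$&2.113&1.745&1.524&1.379&1.281&1.210&1.157&&&\\
\hline
$\pi$&&&0.576&0.441&0.330&0.238&0.161&0.100&0.052&0.017\\
$\psi\circ\pi$&&&1.342&1.193&1.108&1.058&1.028&1.011&1.004&1.002\\
$I$&&&0.8575&0.7308&0.6157&0.5074&0.4031&&&\\
\hline\hline
\end{tabular}
\caption{Upper bounds for the integrands of $J$ and for $I$.}\label{tab:f}
\end{table}

\subsection{\sc The Bound for All $y$}

Both integrands of $J$ are at most $\psi(1-z)$, and $f_y(z)$ decreases in $y$. For the two outer ranges we integrate $\psi(1-z)$ by the trapezoidal rule with step $0.05$. If $y\le0.2$, then
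\[
J(y)\le\int_0^{0.2}\psi(1-z)\,dz+I(0.2)\le0.4385+0.8575=1.2960.
\]
If $y\ge0.6$, then
\[
J(y)\le\int_0^{0.6}f_{0.6}(z)\,dz+\int_{0.6}^1\psi(1-z)\,dz\le0.8774+0.4215=1.2989.
\]

Now let $y\in[y_1,y_1+0.1]$ with $y_1\in\{0.2,0.3,0.4,0.5\}$. Then
\[
J(y)\le U(y):=\int_0^{y_1}f_y(z)\,dz+(y-y_1)\,\psi(1-y_1)+I(y).
\]
The function $U$ is convex. Indeed, $f_y(z)$ is a convex function of an affine function of $y$, and $I'=-\psi\circ\pi$ is increasing. So it suffices to bound $U$ at the two endpoints. The trapezoidal rule and Table~\ref{tab:f} give
\[
\begin{array}{c|cccc}
y_1&0.2&0.3&0.4&0.5\\ \hline
U(y_1)\le&1.278&1.296&1.301&1.295\\
U(y_1+0.1)\le&1.311&1.312&1.304&1.288
\end{array}
\]
Thus $J\le1.312$ on $[0,1]$. Since $0.76\times1.312<1$, Theorem~\ref{th:num}(ii) follows. \hfill$\Box$

\section{{\sc Conclusions}}\label{sec:conc}

When the order of inspection can be chosen, one unit is strictly the hardest supply level. The Hill--Kertz constant is therefore the sharp guarantee for multi-unit posted pricing and for layered posted prices in position auctions. The single-unit theorem is quoted from recent work. The contributions here are the criterion of Theorem~\ref{th:crit} and the two-unit bound.

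\medskip

Three stronger statements are not proved. First, we do not determine $\Gamma_2$. Identically distributed variables limit it to about $0.829$; see Brustle {\em et al.} (2025). Second, we do not show that a single order can serve all layers of a position auction with ratio $\beta$. Third, we do not show that $\beta$ is valid on every matroid. Our argument uses the fact that feasibility depends only on the number of accepted variables.

\section{{\sc Appendix: Proofs}}

We begin with three lemmas. The second is the usual single-crossing property of a law that is log-concave relative to the Poisson law; see Whitt (1985). We include its proof.

\begin{lemma}\label{le:shape}
The function $\sigma$ is strictly decreasing and concave, $\Psi$ is strictly increasing and convex, $s$ is increasing and concave, and $\pi$ is decreasing and convex.
\end{lemma}

\noindent{\bf Proof:} Since $B'=G$ and $G'(t)=-\PP(Y_t=k-1)$, we have
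\[
\sigma'(B(t))=-\frac{\PP(Y_t=k-1)}{\PP(Y_t\le k-1)}
=-\Big(\sum_{j=0}^{k-1}\frac{(k-1)!}{j!}\,t^{\,j-k+1}\Big)^{-1}.
\]
For $t>0$ this is negative and nonincreasing in $t$. The claims on $\sigma$, $\Psi$ and $s$ follow. Next,
\[
\pi'(G(t))=-\frac{\PP(Y_t=k)}{\PP(Y_t=k-1)}=-\frac tk.
\]
As $G$ is decreasing, $\pi'$ is negative and increasing. \hfill$\Box$

\begin{lemma}\label{le:pois}
Let $W$ be a finite sum of independent Bernoulli variables with $\PP(W\le k-1)=G(t)$ for some $t\in[0,\infty)$. Then
\[
(i)\ \ \PP(W\ge k+1)\le\PP(Y_t\ge k+1),\qquad (ii)\ \ \EE\min(W,k)\ge B(t).
\]
\end{lemma}

\noindent{\bf Proof:} The case $t=0$ is trivial, so let $t>0$ and put $r_j=\PP(W=j)/\PP(Y_t=j)$. The generating function of $W$ has only real zeros. By Newton's inequalities, $j!\,\PP(W=j)$ is log-concave without internal zeros, and hence so is $r_j$.

Since $\PP(W\le k-1)=\PP(Y_t\le k-1)$, some $j\le k-1$ has $r_j\ge1$. If $r_k<1$, log-concavity would give $r_l<1$ for all $l\ge k$. This contradicts $\PP(W\ge k)=\PP(Y_t\ge k)$. Therefore $r_k\ge1$, and subtracting the masses at $k$ from these equal tails proves (i).

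Suppose that $\PP(W\le j)>\PP(Y_t\le j)$ for some $j\le k-1$. Then $r_l>1$ for some $l\le j$. Since $r_k\ge1$, log-concavity gives $r_m\ge1$ for $l\le m\le k$. It follows that $\PP(W\le k-1)>\PP(Y_t\le k-1)$, a contradiction. Thus $\PP(W>j)\ge\PP(Y_t>j)$ for $0\le j\le k-1$, and summing over $j$ proves (ii). \hfill$\Box$

\bigskip

For each $i$, let $q_i(z)=p_i(z_i^{-1}(z))$. This is a decreasing function from $(0,1)$ to $(0,1)$. Define
\begin{equation}\label{eq:A}
A_i(z)=k\rho\big[(1-q_i(z))\,\pi(z)+q_i(z)(1-z)\big]-\rho\,s(z)\int_z^1q_i(u)\,du.
\end{equation}

\begin{lemma}\label{le:key}
Suppose that Assumption A holds and that (\ref{eq:sys}) holds on $[x,\infty)$, with all $a_j\le1$ and all $S_j>0$. Then, for every $i$ and with $z=z_i(x)$,
\[
S_i(x)\ge s(z)\qquad\text{and}\qquad 1/S_i(x)\le\Psi(A_i(z)).
\]
\end{lemma}

\noindent{\bf Proof:} Let $W=\sum_j\xi_j(x)$ and $N=\sum_j{\bf 1}\{X_j>x\}$. Let $W_{-i}$ and $N_{-i}$ be the same sums without the $i$-th term.

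The quantity $\EE\min(W,k)$ is multilinear in $(a_1,\ldots,a_n)$, with partial derivatives $S_1,\ldots,S_n$, and it tends to $0$ as $x\to\infty$. By the chain rule and (\ref{eq:sys}),
\[
\EE\min(W,k)=\rho\sum_j\int_x^\infty p_j\,dz_j=\rho\sum_j\PP(X_j>\theta_j>x).
\]
The event $X_j>\theta_j>x$ occurs exactly when $X_j$ is among the $k$ largest variables and the $(k+1)$-st largest exceeds $x$. Hence
\begin{equation}\label{eq:flow}
\EE\min(W,k)=k\rho\,\PP(N\ge k+1).
\end{equation}

We now separate the $i$-th term on each side of (\ref{eq:flow}). On the right, $\PP(N_{-i}\le k-1)=z$, so Lemma~\ref{le:pois}(i) gives
\[
\PP(N\ge k+1)=(1-q_i(z))\,\PP(N_{-i}\ge k+1)+q_i(z)(1-z)\le(1-q_i(z))\,\pi(z)+q_i(z)(1-z).
\]
On the left, write $S_i(x)=G(t)$. Lemma~\ref{le:pois}(ii) gives
\[
\EE\min(W,k)=\EE\min(W_{-i},k)+a_i(x)S_i(x)\ge B(t)+a_i(x)S_i(x).
\]
Together these yield
\begin{equation}\label{eq:main}
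B(t)+a_i(x)S_i(x)\le k\rho\big[(1-q_i(z))\,\pi(z)+q_i(z)(1-z)\big].
\end{equation}

Since $\pi(z)\le1-z$, (\ref{eq:main}) implies $B(t)\le k\rho(1-z)$. As $S_i(x)=\sigma(B(t))$, this is the first assertion. Also, $S_i\le1$ and (\ref{eq:sys}) give $a_i(x)\ge\rho\int_z^1q_i(u)\,du$. Inserting these two lower bounds in (\ref{eq:main}) gives $B(t)\le A_i(z)$, which is the second assertion. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{th:crit}:} Suppose first that Assumption A holds. We claim that
\begin{equation}\label{eq:jensen}
\rho\int_0^1\Psi(A_i(z))\,dz\le1\qquad\text{for every }i.
\end{equation}
Since $q_i$ is decreasing with values in $[0,1]$, there is a probability measure $\nu_i$ on $[0,1]$ with $q_i(z)=\int{\bf 1}\{z<y\}\,\nu_i(dy)$. Expression (\ref{eq:A}) is affine in $q_i$. Hence $A_i(z)=\int A^y(z)\,\nu_i(dy)$, where
\[
A^y(z)=\begin{cases}k\rho(1-z)-\rho\,s(z)(y-z),&z<y,\\ k\rho\,\pi(z),&z\ge y.\end{cases}
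\]
All these values lie in $[0,k\rho]$. By the convexity of $\Psi$,
\[
\int_0^1\Psi(A_i(z))\,dz\le\int J(y)\,\nu_i(dy),
\]
and (\ref{eq:crit}) gives (\ref{eq:jensen}).

Next we solve (\ref{eq:sys}). Put $\varepsilon=s(0)/2>0$. Modify the system by computing $S_i$ from the numbers $\min(a_j,1)$, and by replacing the denominator $S_i$ with $\max(S_i,\varepsilon)$. This is a Volterra system with bounded Lipschitz integrands, driven by the finite atomless measures $dz_i$. By Picard iteration it has a unique continuous solution on $(0,\infty)$. Let
\[
m_i(x)=\rho\int_x^\infty\frac{dz_i}{\max(S_i,\varepsilon)},\qquad\text{so that}\quad a_i(x)\le m_i(x).
\]
For large $x$ we have $m_i(x)<1$ and $S_i(x)>\varepsilon$ for all $i$. Let $(x_0,\infty)$ be the largest open half-line on which these inequalities hold.

On this half-line the modifications are inactive, so Lemma~\ref{le:key} applies. For $x>x_0$ it gives
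\[
S_i(x)\ge s(0)=2\varepsilon,\qquad
m_i(x)\le\rho\int_{z_i(x)}^1\Psi(A_i(z))\,dz\le1-\rho\,z_i(x),
\]
where the last step uses (\ref{eq:jensen}) and $\Psi\ge1$. If $x_0>0$, then $z_i(x_0)>0$. By continuity, the strict inequalities would then persist in a neighbourhood of $x_0$, contrary to its definition. Thus $x_0=0$. So (\ref{eq:sys}) holds on $(0,\infty)$ and $h_i(0,\infty)\le1$, that is, the procedure is well defined. By (\ref{eq:opt}) and (\ref{eq:alloc}), $V_k\ge\rho\,\OPT_k$.

It remains to remove Assumption A. Let $E_i$ be standard exponential and let $\zeta_i$ be Bernoulli with mean $\delta$, all independent of each other and of the data. Put
\[
X_i^\delta=(1-\zeta_i)(X_i+\delta E_i)+\zeta_iE_i.
\]
These variables satisfy Assumption A, and $\eta_\delta=\sum_i\EE|X_i^\delta-X_i|\to0$ as $\delta\to0$. A gambler who observes $X_i$ can simulate $X_i^\delta$, and auxiliary randomization does not increase $V_k$. Replacing the $X_i^\delta$ by the $X_i$ changes the expected reward of any selection rule by at most $\eta_\delta$. Hence $V_k\ge\rho(\OPT_k-\eta_\delta)-\eta_\delta$, and we let $\delta\to0$. \hfill$\Box$

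\bigskip
\noindent{\bf Proof of Theorem~\ref{th:num}:} Part (ii) was proved in Section~\ref{sec:num}. For part (i), take $\rho=\gamma_k$, which equals $B(k)/k$. The substitution $B(t)=k\rho(1-z)$ gives
\[
\rho\int_0^1\Psi(k\rho(1-z))\,dz=\frac1k\int_0^k\frac{B'(t)}{G(t)}\,dt=1.
\]
For every $y\in[0,1]$, the integrand in (\ref{eq:J}) is strictly smaller than $\Psi(k\rho(1-z))$ for almost every $z$. So $\rho J(y)<1$. The function $J$ is jointly continuous in $(y,\rho)\in[0,1]\times(0,1)$. By compactness, (\ref{eq:crit}) therefore holds for all $\rho$ close enough to $\gamma_k$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary~\ref{cor:price}:} We use the reduction of Chawla {\em et al.} (2010). Put $X_i=\max(\varphi_i(v_i),0)$. By Myerson (1981), $R_k=\OPT_k$ for these variables, and a price $P$ offered to buyer $i$ earns $\EE[\varphi_i(v_i);\,v_i>P]$.

By backward induction, an optimal online rule for a fixed order accepts $X_i$ when it exceeds a nonnegative threshold, which depends only on the position and on the number of units left. By regularity, this is the event that $v_i$ exceeds a price. Posting these prices earns $V_k$. Part (i) now follows from Corollary~\ref{cor:inf}.

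For part (ii), put $w_k=\alpha_k-\alpha_{k+1}$. In layer $k$, use the $k$-unit mechanism just constructed, with quantities and payments multiplied by $w_k$. Any $m$ buyers receive in total at most
\[
\sum_kw_k\min(k,m)=\alpha_1+\cdots+\alpha_m
\]
clicks. So the allocation is weakly majorized by $(\alpha_j)$, and it can be realized by a random assignment of slots, some of which may be left empty. The offers made to a buyer depend only on the other buyers, so the mechanism is truthful.

Its revenue is $\sum_kw_kV_k$. By (\ref{eq:one}) and part (i), this is at least the stated amount. Finally, with $X_{(1)}\ge\cdots\ge X_{(n)}$, the optimal revenue of the position auction is $\EE\sum_j\alpha_jX_{(j)}=\sum_kw_kR_k$. \hfill$\Box$

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}\small
\item arXiv:2612.23684 (2026). The sharp order-selection prophet inequality. Preprint.
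\item arXiv:2612.26700 (2026). The sharp free-order prophet inequality. Preprint.
\item Beyhaghi, H., Golrezaei, N., Paes Leme, R., P\'al, M. \& Sivan, B. (2021). Improved revenue bounds for posted-price and second-price mechanisms. {\em Operations Research}, {\bf 69}.
\item Brustle, J., Perez-Salazar, S. \& Verdugo, V. (2025). Splitting guarantees for prophet inequalities via nonlinear systems. {\em Mathematics of Operations Research}.
\item Bubna, A. \& Chiplunkar, A. (2023). Prophet inequality: order selection beats random order. {\em Proceedings of EC 2023}, 302--336.
\item Chakraborty, T., Even-Dar, E., Guha, S., Mansour, Y. \& Muthukrishnan, S. (2010). Approximation schemes for sequential posted pricing in multi-unit auctions. {\em Proceedings of WINE 2010}.
\item Chawla, S., Hartline, J.D., Malec, D.L. \& Sivan, B. (2010). Multi-parameter mechanism design and sequential posted pricing. {\em Proceedings of STOC 2010}.
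\item Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. \& Vredeveld, T. (2021). Posted price mechanisms and optimal threshold strategies for random arrivals. {\em Mathematics of Operations Research}, {\bf 46}, 1452--1478.
\item Correa, J., Foncea, P., Pizarro, D. \& Verdugo, V. (2019). From pricing to prophets, and back! {\em Operations Research Letters}, {\bf 47}, 25--29.
\item Hill, T.P. (1983). Prophet inequalities and order selection in optimal stopping problems. {\em Proceedings of the American Mathematical Society}, {\bf 88}, 131--137.
\item Hill, T.P. \& Kertz, R.P. (1982). Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. {\em Annals of Probability}, {\bf 10}, 336--345.
\item Kertz, R.P. (1986). Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality. {\em Journal of Multivariate Analysis}, {\bf 19}, 88--112.
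\item Myerson, R.B. (1981). Optimal auction design. {\em Mathematics of Operations Research}, {\bf 6}, 58--73.
\item Peng, B. \& Tang, Z.G. (2022). Order selection prophet inequality: from threshold optimization to arrival time design. {\em Proceedings of FOCS 2022}.
\item Peng, B. \& Tang, Z.G. (2026). Order-selection prophet inequality goes i.i.d. arXiv:2610.34892.
\item Whitt, W. (1985). Uniform conditional variability ordering of probability distributions. {\em Journal of Applied Probability}, {\bf 22}, 619--633.
\item Yan, Q. (2011). Mechanism design via correlation gap. {\em Proceedings of SODA 2011}.
\end{list}

\end{document}
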